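\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Symplectic invariants to all orders and global monodromy in the Jaynes-Cummings-Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the classical Jaynes-Cummings-Gaudin model with any number of spins of arbitrary lengths. At every non degenerate equilibrium point we compute the whole Taylor series of the symplectic invariants. It converges, and each coefficient is a finite sum of residues indexed by binary trees. This extends the leading term found by Babelon and Dou\c{c}ot and proves their conjecture on the periods of the spectral curve. We also determine the global monodromy group for all values of the parameters. It is the image, under the Burau representation at $-1$, of a product of braid groups, with one factor for each connected component of an explicit subset of the real line.
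\end{abstract}

\tableofcontents

\section{Introduction}

A Liouville integrable system on a symplectic manifold of dimension $2N$ is given by a moment map whose $N$ components Poisson commute. Near a compact regular fiber these components can be traded for action variables, whose flows are $2\pi$-periodic. The singular fibers affect the actions in two ways. Globally, the actions are multivalued, and their monodromy \cite{Duistermaat} is a subgroup of $GL(N,\mathbb Z)$. Near a singular fiber they have logarithmic singularities, and the regular part which remains is a symplectic invariant.

Let us make the second point precise. Consider a non degenerate equilibrium point of Williamson type $(N-2m,0,m)$, that is, with $N-2m$ elliptic blocks and $m$ focus-focus blocks. The normal form theorem \cite{Vey,Eliasson} provides $N$ functions of the Hamiltonians which are quadratic in suitable canonical coordinates. An elliptic block contributes the action of an oscillator. A focus-focus block contributes a generator $K_j$ of dilations and a generator $L_j$ of rotations. This accounts for $N-m$ actions. In the situation of this paper the other $m$ take the form
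\begin{equation}\label{defS}
2\pi J_j=\mathrm{const}-\Re(v_j\log v_j-v_j)+S_j,\qquad v_j=K_j+iL_j,
\end{equation}
where $S_j$ is regular and vanishes at the critical value. The Taylor series of the $S_j$ are the \emph{symplectic invariants}. They were introduced by V\~u Ng\d{o}c \cite{San03} for $N=2$; see \cite{DS07,BD15} for singularities with several blocks.

The Jaynes-Cummings-Gaudin model couples $n=N-1$ spins to an oscillator. For $n=2m-1$ equal spins and an equilibrium of type $(0,0,m)$, Babelon and Dou\c{c}ot \cite{BD15} used soliton solutions to compute the linear part of the $S_j$ and the monodromy near the singular fiber. They conjectured that, for any number of spins, the $K_j$, $L_j$ and $J_j$ are periods of the spectral curve, with $J_j$ singular only at $v_j=0$. For one spin at resonance, the linear terms are due to Pelayo and V\~u Ng\d{o}c \cite{PV12}, and Alonso, Dullin and Hohloch \cite{ADH} gave the series up to degree five. The monodromy of one spin was derived from the Lax pair in \cite{GSM}. Recently Efstathiou, Gutierrez-Guillen, Marde\v{s}i\'c and Sugny \cite{EGMS} obtained the global monodromy for two spins at one special value of the parameters.

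We solve both problems for every $n$, and for arbitrary lengths $s_j$ and distinct Zeeman energies $\epsilon_j$ of the spins. Theorem \ref{thm_actions} gives a basis of action variables on every regular fiber. Theorem \ref{thm_series} gives all the Taylor coefficients of the $S_j$ at every non degenerate equilibrium point, whatever its Williamson type. Together with Proposition \ref{prop_normal}, it proves the conjecture of \cite{BD15}. Theorem \ref{thm_monodromy} gives the global monodromy group, with no genericity assumption. The answer is read off from the open set
\begin{equation}\label{defX}
X=\Big\{x\in\RR:\ 2|x|<\sum_{j=1}^n\frac{s_j}{|x-\epsilon_j|}\Big\},
\end{equation}
which is understood to contain the $\epsilon_j$. If its components contain $N_1,\dots,N_p$ terms of the list $0,\epsilon_1,\dots,\epsilon_n$, the monodromy group is the image of the product of braid groups $\Br_{N_1}\times\dots\times\Br_{N_p}$ under the Burau representation at $-1$.

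Several of our tools are classical. Writing actions as periods of a spectral curve and studying them by Picard-Lefschetz theory is a standard method, carried out for spinning tops in \cite{Audin,Vivolo}. The use of vanishing cycles to compute normal forms appears in \cite{Dullin,BD15}. To prove periodicity we use the factorization method for Lax equations \cite{BBT}, which spares us the study of the motion of the separated variables. Our recursion is the planar loop equation of a matrix model expanded in filling fractions, and the homogeneity relation which we integrate is also familiar in that subject \cite{DV,EO}. We prove these relations directly.

The paper is arranged as follows. Section \ref{sec_model} presents the model and describes the image of its moment map. Section \ref{sec_vicinity} constructs periodic flows and the normal form near an equilibrium point. Section \ref{sec_main} contains the three theorems. Three technical steps are postponed to the Appendices. A last Appendix proves the existence, conjectured in \cite{EGMS}, of spectral curves with two conjugate roots of multiplicity $n+1$.

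\section{The Jaynes-Cummings-Gaudin model}\label{sec_model}

\subsection{Basic definitions and integrability}

Fix $n\geq1$, real numbers $\epsilon_1<\dots<\epsilon_n$ and lengths $s_1,\dots,s_n>0$, and set $N=n+1$. A point of the phase space $\cM$ consists of $b\in\mathbb C$ and of vectors $\vec s_j\in\RR^3$ of length $s_j$. The Poisson brackets are
$$
\{s_j^a,s_j^b\}=-\epsilon_{abc}s_j^c,\qquad \{b,\bar b\}=i,
$$
and the flow of a function $H$ is $\dot g=\{H,g\}$. With $s_j^\pm=s_j^x\pm is_j^y$, the Lax matrix $L=\left(\begin{smallmatrix}A&B\\C&-A\end{smallmatrix}\right)$ has entries
$$
A=2\lambda+\sum_j\frac{s_j^z}{\lambda-\epsilon_j},\qquad
B=2b+\sum_j\frac{s_j^-}{\lambda-\epsilon_j},\qquad
C=2\bar b+\sum_j\frac{s_j^+}{\lambda-\epsilon_j}.
$$
The Hamiltonians $H_1,\dots,H_N$ are defined by
\begin{equation}\label{defLambda}
\Lambda=A^2+BC=4\lambda^2+4H_N+\sum_j\frac{2H_j}{\lambda-\epsilon_j}+\sum_j\frac{s_j^2}{(\lambda-\epsilon_j)^2},
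\end{equation}
and the spectral curve is $y^2=\Lambda(\lambda)$. A direct computation gives
\begin{equation}\label{Lax}
\{\Lambda(\lambda),L(\mu)\}=-\frac{i}{\lambda-\mu}\,[L(\lambda),L(\mu)],
\end{equation}
so the $H_j$ commute. The moment map $(H_1,\dots,H_N)$ is proper, because $H_N=b\bar b+\sum_js_j^z$ is.

We identify a value of the moment map with the rational function $\Lambda$. The functions of the form (\ref{defLambda}) with real $H_j$ make up an affine space $\cA$ of dimension $N$. Its directions are the fractions $T/\Pi$, where $\Pi=\prod_j(\lambda-\epsilon_j)$ and $T$ is a real polynomial of degree at most $n$. The polynomial $Q=\Pi^2\Lambda/4$ is monic of degree $2N$ and does not vanish at the $\epsilon_j$, so $\Lambda$ has $2N$ zeros. We write $U^*(\lambda)=\overline{U(\bar\lambda)}$, and $\HH$ for the upper half plane.

\subsection{Regular values}

Let $\cB$ be the convex set of all $\Lambda\in\cA$ which are nonnegative on $\RR$. Its interior $\cB^\circ$ consists of the positive ones. Let $\cR\subset\cB^\circ$ be the set of $\Lambda\in\cB$ whose zeros are all simple.

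\begin{lemma}\label{lem_image}
The image of the moment map is $\cB$, and its regular values in $\cB$ form the set $\cR$. If $r$ is a non real zero of some $\Lambda\in\cB$, then $\Re r\in X$.
\end{lemma}

\begin{proof}
Since $A=A^*$ and $C=B^*$, the image lies in $\cB$. Conversely, if $\Lambda\in\cB$ we can write $Q=RR^*$ with $R$ monic. Expand
\begin{equation}\label{factor}
\frac{2R}{\Pi}=2\lambda+\zeta_0+\sum_j\frac{\zeta_j}{\lambda-\epsilon_j}.
\end{equation}
Comparison with (\ref{defLambda}) gives $|\zeta_j|=s_j$ and $\Re\zeta_0=0$. At the point of $\cM$ with $2b=\Im\zeta_0$, $s_j^z+is_j^x=\zeta_j$ and $s_j^y=0$, we have $B=C$ and $A+iB=2R/\Pi$. This point is mapped to $\Lambda$.

Any given zero $r$ can be made a root of $R$. If $r$ is not real, the real part of (\ref{factor}) at $r$ gives
$$
2|\Re r|\leq\sum_j\frac{s_j}{|r-\epsilon_j|}<\sum_j\frac{s_j}{|\Re r-\epsilon_j|}.
$$
If $r$ is a multiple zero, it can be made a root of both $R$ and $R^*$. Then $L(r)=0$ at the point just constructed. The differential of $\Lambda(r)$ vanishes there, so $\Lambda$ is a critical value.

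Finally, take any point above $\Lambda\in\cR$ and put $P=\Pi A/2$, $U=\Pi B/2$. Since $Q=P^2+UU^*$ has simple roots, $P$, $U$ and $U^*$ have no common root. Given a real $T$ of degree at most $n$, there are therefore polynomials $Y_1,Y_2$ of degree at most $n$ with $U^*Y_1+UY_2\equiv\Pi T$ modulo $P$. Setting $\delta U=(Y_1+Y_2^*)/2$, we get
$$
\Pi T=2P\,\delta P+U^*\delta U+U\,\delta U^*
$$
with $\delta P$ real of degree at most $n-1$. The pair $(\delta P,\delta U)$ is a variation of $b$ and of the $\vec s_j$. It preserves the lengths of the spins, because $\delta Q=\Pi T$ vanishes at the $\epsilon_j$. So the moment map is a submersion at this point.
\end{proof}

The set $\Sigma=\cB^\circ\setminus\cR$ has codimension at least two (Appendix \ref{app_disc}). Hence $\cR$ meets every nonempty convex, relatively open subset of $\cB$ in a connected dense set. In particular $\cR$ is connected.

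\subsection{Critical points}

The equilibrium points are $b=0$, $\vec s_j=(0,0,e_js_j)$ with $e_j=\pm1$. At such a point $\Lambda=a^2$, where
$$
a(\lambda)=2\lambda+\sum_j\frac{e_js_j}{\lambda-\epsilon_j}.
$$
Let $E_1,\dots,E_N$ be the roots of the classical Bethe equation $a(E)=0$. The point is non degenerate when they are simple \cite{BD12,BD15}. We write $E_{\bar k}=\bar E_k$.

The point with all $e_j=-1$ will be called the \emph{ground state}. It is the only minimum of $H_N$. For it $a'>0$ on the real axis, and the roots are real and simple, with one in each of the $N$ intervals cut out by the $\epsilon_j$.

\section{The vicinity of an equilibrium point}\label{sec_vicinity}

\subsection{Periodic Hamiltonians}

Let $\gamma$ be a positively oriented simple closed curve which avoids the zeros and poles of $\Lambda$, and along which a single valued branch $y=\sqrt\Lambda$ has been chosen. The integral
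$$
I_\gamma=\frac1{2\pi i}\oint_\gamma y\,d\lambda
$$
is a holomorphic function of the $H_j$. We view it as a Hamiltonian on an open set of the complexified phase space.

\begin{lemma}\label{lem_periodic}
Every trajectory of $I_\gamma$ which is defined for $0\leq t\leq2\pi$ closes at $t=2\pi$.
\end{lemma}

\begin{proof}
By (\ref{Lax}), the equation of motion is $\dot L(\mu)=[M_\pm(\mu),L(\mu)]$, where $M_+$ and $M_-$ are given inside and outside $\gamma$ by the Cauchy integral
$$
\frac1{2\pi i}\oint_\gamma\Big(-\frac{iL(\lambda)}{2y(\lambda)}\Big)\frac{d\lambda}{\lambda-\mu}.
$$
Both extend holomorphically a little across $\gamma$, where $M_+-M_-=-iL/2y$. Moreover $M_-(\infty)=0$. Solve $\dot g_\pm=M_\pm g_\pm$ with $g_\pm=1$ at $t=0$. Then $g_+$ is holomorphic inside $\gamma$, $g_-$ is holomorphic outside and equals $1$ at infinity, and $L_t=g_\pm L_0g_\pm^{-1}$. Near $\gamma$,
$$
\frac{d}{dt}(g_-^{-1}g_+)=-\frac{iL_0}{2y}\,g_-^{-1}g_+ .
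$$
Since $(L_0/y)^2=1$, at $t=2\pi$ we find $g_-^{-1}g_+=\exp(-i\pi L_0/y)=-1$. So $g_-$ and $-g_+$ glue to a bounded entire function. Thus $g_-=1$ and $L_{2\pi}=L_0$.
\end{proof}

\subsection{Normal forms}

Fix a non degenerate equilibrium point $x^{(0)}$. Choose small disjoint discs $D_k$ of equal radius centered at the $E_k$ and not containing any $\epsilon_j$. Write $\Lambda=a^2+f$ with $f=T/\Pi$, and let $T$ be small and possibly complex. The functions $f/a$ and $1/a$ have poles only at the $E_k$ and vanish at infinity. Therefore
$$
y=a\sqrt{1+f/a^2}=a+G
$$
defines a function $G$ which is holomorphic outside the discs and on their boundaries, and vanishes at infinity. We set
\begin{equation}\label{defc}
c_k=\frac1{2\pi i}\oint_{\partial D_k}y\,d\lambda=\frac{f(E_k)}{2a'(E_k)}+O(f^2).
\end{equation}
Since $T$ is determined by its values at the $E_k$, the $c_k$ are local holomorphic coordinates on the space of values. Real values correspond to $c_{\bar k}=\bar c_k$.

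On phase space, $A(E_k)$ vanishes to second order at $x^{(0)}$. So the quadratic part of $c_k$ is $B(E_k)C(E_k)/2a'(E_k)$. The functions $B(E_k)$ and $C(E_k)$ are linear coordinates on the complexified tangent space, whose only nonzero brackets are $\{B(E_k),C(E_k)\}=2ia'(E_k)$, as in \cite{BD12,BD15}.

\begin{proposition}\label{prop_normal}
There is a real analytic local symplectic diffeomorphism from $T_{x^{(0)}}\cM$ to $\cM$, tangent to the identity, which transforms each $c_k$ into its quadratic part.
\end{proposition}

\begin{proof}
We use the torus action argument of Zung \cite{Zung}. The $c_k$ are holomorphic near $x^{(0)}$, commute, and vanish to second order. By Lemma \ref{lem_periodic}, their flows define a local action of a compact torus on the complexified phase space, fixing $x^{(0)}$. Complex conjugation exchanges the flows of $c_k$ and $c_{\bar k}$. Averaging a real analytic chart over the torus linearizes the action. Moser's argument, applied with the radial primitive, then makes the symplectic form constant and keeps the action linear. Both steps commute with complex conjugation. In the new coordinates the vector field of $c_k$ is linear, so $c_k$ is quadratic.
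\end{proof}

A real root $E_k$ thus gives an elliptic block with action $\pm c_k$. Let $E_1,\dots,E_m$ be the roots in $\HH$. Each gives a focus-focus block, and in the normalization of \cite[Section 3]{BD15} the generators are exactly
$$
K_j=-2\Im c_j,\qquad L_j=-2\Re c_j,\qquad v_j=K_j+iL_j=-2i\bar c_j .
$$

We shall also need the position of the two zeros of $\Lambda$ in $D_k$. By Weierstrass preparation, in this disc
\begin{equation}\label{Weier}
\Lambda=u^2\big((\lambda-\nu)^2-\xi_0^2\big),\qquad c_k=-\tfrac12\,\xi_0^2\,\big(a'(E_k)+O(|c|)\big).
\end{equation}
Here $u(\lambda)$, $\nu$ and $\xi_0^2$ are holomorphic in $c$, with $u=a/(\lambda-E_k)$ and $\nu=E_k$ at $c=0$. The second formula follows by expanding (\ref{defc}) in powers of $\xi_0^2$. Consequently a small real value lies in $\cR$ exactly when $c_j\neq0$ for $j\leq m$ and $a'(E_k)c_k>0$ for each real $E_k$. This condition is preserved by $c\to tc$ for $0<t\leq1$.

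\subsection{Expansion over trees}

Let $\cP$ be the operator which removes the residues of a rational function at the roots:
$$
\cP[\phi]=\phi-\sum_k\frac{\Res_{E_k}\phi}{\lambda-E_k}.
$$
To each rooted plane binary tree $\tau$ we attach a rational function $G_\tau$. If $\tau$ is a single leaf, or has left and right branches $\tau'$ and $\tau''$, we put respectively
\begin{equation}\label{trees}
G_\tau=\sum_k\frac{c_k}{\lambda-E_k},\qquad G_\tau=-\cP\Big[\frac{G_{\tau'}G_{\tau''}}{2a}\Big].
\end{equation}
With $W_k(\lambda)=\int_{E_k}^\lambda a$, we then define
\begin{equation}\label{defZ}
Z_d=\sum_{\tau\text{ with }d\text{ leaves}}\ \sum_{k=1}^N\ \Res_{\lambda=E_k}W_k\,G_\tau .
\end{equation}
This is a homogeneous polynomial of degree $d$ in $c_1,\dots,c_N$, with coefficients rational in the $E_k$ and $\epsilon_j$. One has $Z_1=0$ and $Z_2=-\frac14\sum_kc_k^2$.

\begin{lemma}\label{lem_trees}
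The series $\sum_dZ_d$ converges near $c=0$ to
$$
Z(c)=\sum_k\frac1{2\pi i}\oint_{\partial D_k}W_kG\,d\lambda .
$$
\end{lemma}

\begin{proof}
The function $G=\sum_{q\geq1}\binom{1/2}{q}f^qa^{1-2q}$ is holomorphic in $c$. Its part $G_d$ of degree $d$ in $c$ is rational, has poles only at the $E_k$, and vanishes at infinity. By (\ref{defc}), $G_1=\sum_kc_k/(\lambda-E_k)$, and $G_d$ has no residues for $d\geq2$. The equation $y^2=a^2+f$ reads $G+G^2/2a=f/2a$. The right hand side has only simple poles at the $E_k$ and vanishes at infinity, so it is killed by $\cP$. For $d\geq2$ we obtain
$$
G_d=-\cP\Big[\frac1{2a}\sum_{q=1}^{d-1}G_qG_{d-q}\Big].
$$
By induction, $G_d$ is the sum of the $G_\tau$ over the trees with $d$ leaves. Hence $Z_d$ is the part of degree $d$ of the holomorphic function $Z$.
\end{proof}

\section{Action variables, symplectic invariants and monodromy}\label{sec_main}

\subsection{Action variables}

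A regular value $\Lambda\in\cR$ has $N$ zeros in $\HH$. A \emph{system of cuts} is a family of disjoint arcs $\Gamma_1,\dots,\Gamma_N$ in $\HH$ which join these zeros to real points different from the $\epsilon_j$. The arcs are numbered by their real endpoints from left to right, and $r_k$ is the zero at the end of $\Gamma_k$. On the complement of the cuts and their mirror images, let $y$ be the branch of $\sqrt\Lambda$ with $y\sim2\lambda$ at infinity. Let $\gamma_k$ be a tight symmetric loop around $\Gamma_k\cup\bar\Gamma_k$. The function
$$
I_k=\frac1{2\pi i}\oint_{\gamma_k}y\,d\lambda
$$
is real, because $y^*=y$.

\begin{theorem}\label{thm_actions}
The fiber above any $\Lambda\in\cR$ is a single torus. For any system of cuts, $I_1,\dots,I_N$ are action variables near this torus: their flows define a free action of $(\RR/2\pi\mathbb Z)^N$.
\end{theorem}

\begin{proof}
We first compare different systems of cuts. Sliding an endpoint across $\epsilon_j$ changes $I_k$ by a constant, since the residue of $y$ there is $\pm s_j$. Up to isotopy and such slides, any two systems are related by the following elementary moves and their inverses, which generate the braid group $\Br_N$ \cite{Birman}. The $k$-th move takes $\Gamma'_{k+1}=\Gamma_k$, and replaces $\Gamma_{k+1}$ by an arc $\Gamma_k'$ which starts to the left of $\Gamma_k$ and reaches $r_{k+1}$ by passing over $r_k$. The old and new branches of $y$ are opposite in the region bounded by $\Gamma_k'$, $\Gamma_{k+1}$ and their mirror images, and agree outside it. So $I'_{k+1}=-I_k$, while the sum $I_k+I_{k+1}$ is unchanged up to a constant. Modulo constants, the move is
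\begin{equation}\label{Burau}
(I_k,I_{k+1})\longmapsto(2I_k+I_{k+1},\,-I_k).
\end{equation}
Thus the group generated by $dI_1,\dots,dI_N$ does not depend on the cuts. By Lemma \ref{lem_periodic} it is contained in the period lattice, that is, in the set of covectors whose flow is the identity on the fiber at time $2\pi$.

Consider now regular values close to that of the ground state. With vertical cuts, $I_k=c_k$. By Proposition \ref{prop_normal} the $c_k$ are the actions of $N$ independent oscillators. The whole fiber lies in the domain of this normal form, since the ground state is the only minimum of the proper function $H_N$. So the theorem holds for these values.

Above the connected set $\cR$ the moment map is a proper submersion. All its fibers are therefore connected, and their period lattices vary continuously. The determinant of the $dI_k$ in a basis of the period lattice is an integer. Its absolute value is independent of the choices and locally constant, so it equals $1$ throughout $\cR$.
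\end{proof}

\subsection{Symplectic invariants}

We return to a non degenerate equilibrium point with roots $E_1,\dots,E_m$ in $\HH$. For each $j\leq m$ choose a simple path $\beta_j$ from $\bar E_j$ to $E_j$, symmetric with respect to the real axis. The paths are taken disjoint, and each avoids the $\epsilon_i$ and the discs around the other roots. For a nearby regular value, let $r$ be a zero of $\Lambda$ in $D_j$, and put
\begin{equation}\label{defJ}
J_j=\frac1{\pi i}\int_{\bar r}^{r}y\,d\lambda .
\end{equation}
The path of integration is symmetric and follows $\beta_j$ outside the discs, where $y=a+G$. This is the integral over the cycle called $B_j$ in \cite{BD15}. We write $\partial_k=\partial/\partial c_k$.

\begin{theorem}\label{thm_series}
Near the critical value, the functions $J_j$ and $L_j$ for $j\leq m$, together with the $c_k$ for real $E_k$, are action variables. For a suitable determination of $\log v_j$,
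\begin{equation}\label{mainJ}
2\pi J_j=-2i\int_{\beta_j}a\,d\lambda-\Re(v_j\log v_j-v_j)+S_j,
\end{equation}
where $S_j$ is the convergent series
\begin{equation}\label{mainS}
S_j=\Re(v_j\log\varrho_j)-2i\sum_{l\neq j,\bar j}c_l\log\frac{E_j-E_l}{\bar E_j-E_l}
+2i\,(\partial_j-\partial_{\bar j})\sum_{d\geq3}\frac{Z_d}{d-2}.
\end{equation}
Here $\varrho_j=4i\,a'(\bar E_j)(E_j-\bar E_j)^2$, the logarithms in the first sum are the integrals $\int_{\beta_j}d\lambda/(\lambda-E_l)$, and $Z_d$ is given by (\ref{trees}) and (\ref{defZ}).
\end{theorem}

\begin{proof}
\emph{The basis.} Take a vertical cut in the disc of each real root. For each $j\leq m$, take two neighboring cuts which run along the upper half of $\beta_j$ to the two zeros in $D_j$. Outside the discs and the thin bands between neighboring cuts, the branch of Theorem \ref{thm_actions} is $a+G$. A vertical cut then gives the action $c_k$. The two actions attached to $\beta_j$ add up to $c_j+c_{\bar j}=-L_j$, and the one on the right is of the form (\ref{defJ}). Another choice of $r$, or of the path inside $D_j$, changes $\int^ry\,d\lambda$ by a multiple of the half period $\pi ic_j$. It therefore changes $J_j$ by an integer multiple of $L_j$. The first assertion now follows from Theorem \ref{thm_actions}.

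\emph{A homogeneity relation.} Let $\cE=\sum_kc_k\partial_k$. Since all $c_k$ are nonzero, the part of the spectral curve above $D_k$ is an annulus. On it the form $\eta=(\cE-1)y\,d\lambda$ is holomorphic and odd under $y\to-y$. Its period is $2\pi i(\cE-1)c_k=0$. Hence $\eta=dh_k$ for an odd function $h_k$, which vanishes at both branch points. The product $h_k\,\partial_ly=(h_k/y)\,\partial_lf/2$ is then a holomorphic function of $\lambda\in D_k$, so that
\begin{equation}\label{ortho}
\oint_{\partial D_k}h_k\,\partial_lG\,d\lambda=0\qquad\text{for all }k,l .
\end{equation}
Outside the discs, $(\cE-1)G$ has zero integral around each disc. It has a single valued primitive $g$ vanishing at infinity, and $\eta=dg-a\,d\lambda$. Thus $h_k=g-W_k+\kappa_k$ on $\partial D_k$, for some constant $\kappa_k$.

Insert this in (\ref{ortho}) and sum over $k$. The terms containing $g$ cancel, because $g\,\partial_lG$ is holomorphic outside the discs and is $O(\lambda^{-2})$. Since $\partial_lc_k=\delta_{kl}$, what remains is
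$$
\kappa_l=\partial_lZ .
$$
Let $z$ be the point where $\beta_j$ enters $D_j$. When we differentiate (\ref{defJ}) the endpoints do not contribute, as $y$ vanishes there. Hence
\begin{align}
(\cE-1)\,\pi iJ_j&=h_{\bar j}(\bar z)+g(z)-g(\bar z)-\int_{\bar z}^za\,d\lambda-h_j(z)\nonumber\\
&=-\int_{\beta_j}a\,d\lambda-(\partial_j-\partial_{\bar j})Z. \label{Euler}
\end{align}

\emph{Integration.} The series (\ref{mainS}) converges by Lemma \ref{lem_trees}. Apply $\cE-1$ to the right hand side of (\ref{mainJ}). The linear terms are killed. The logarithm gives $-K_j=2i(\partial_j-\partial_{\bar j})Z_2$, and the term containing $Z_d$ is multiplied by $d-2$. By (\ref{Euler}), the difference $\Delta$ of the two sides of (\ref{mainJ}) satisfies $(\cE-1)\Delta=0$, that is, $\Delta(tc)=t\Delta(c)$ for $0<t\leq1$. In Appendix \ref{app_linear} we show that $\Delta(tc)=O(t^{6/5})$ as $t\to0$. Therefore $\Delta=0$.
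\end{proof}

Formula (\ref{mainJ}) shows that $J_j$ is singular at $v_j=0$ and analytic across the other strata $v_l=0$, as conjectured in \cite{BD15}. The linear terms of (\ref{mainS}) are those found there, $\varrho_1$ being the quantity denoted by $\rho_1e^{i\gamma_1}$.

The quadratic terms come from $Z_3$. Near $E_k$, put $\xi=\lambda-E_k$ and expand
$$
\frac1a=\frac{\alpha_{-1}}{\xi}+\alpha_0+\alpha_1\xi+\cdots,\qquad
\sum_l\frac{c_l}{\lambda-E_l}=\frac{c_k}{\xi}+g_0+g_1\xi+\cdots,
$$
with coefficients depending on $k$. Evaluating the residues gives
$$
Z_3=\sum_k\Big[\frac{\alpha_{-1}}2c_kg_0^2+\frac{\alpha_{-1}}4c_k^2g_1+\frac{\alpha_0}2c_k^2g_0
+\Big(\frac{\alpha_1}8+\frac{\alpha_0^2}{24\alpha_{-1}}\Big)c_k^3\Big].
$$
As a check, take one spin with $s_1=1$ and $\epsilon_1=0$, so that $a=2\lambda+1/\lambda$. With $c=c_1$,
$$
Z_3=\frac{c^3+\bar c^3}{96}-\frac{3(c^2\bar c+c\bar c^2)}{32},\qquad
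Z_4=-\frac{c^4+\bar c^4}{512}-\frac{c^3\bar c+c\bar c^3}{768}+\frac{23\,c^2\bar c^2}{256},
$$
and (\ref{mainS}) becomes
$$
S_1=5\log2\;K_1+\frac\pi2L_1-\frac{K_1L_1}4-\frac{K_1(39L_1^2+34K_1^2)}{768}+\cdots
$$
The quadratic and cubic terms agree with \cite[Theorem A]{ADH}, whose variables are $(l,j)=(-L_1,K_1)$.

\subsection{Monodromy}

Along a loop in $\cR$, the $N$ zeros of $\Lambda$ in $\HH$ describe a braid. These braids form a subgroup $\cG$ of $\Br_N$. A system of cuts carried along the loop comes back transformed by the braid. By Theorem \ref{thm_actions}, the monodromy group of the actions is the image of $\cG$ in the representation (\ref{Burau}). Up to transposition, this is the unreduced Burau representation at $-1$.

It remains to find $\cG$. Let $X_1,\dots,X_p$ be the components of the set (\ref{defX}), from left to right. Let $N_i$ be the number of terms of the list $0,\epsilon_1,\dots,\epsilon_n$ which lie in $X_i$. The $i$-th \emph{strip} is the set of $\lambda\in\HH$ with $\Re\lambda\in X_i$.

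\begin{theorem}\label{thm_monodromy}
Every $\Lambda\in\cR$ has $N_i\geq1$ zeros in the $i$-th strip, and $\cG$ is the product $\Br_{N_1}\times\dots\times\Br_{N_p}$ of the braid groups of the strips. Consequently, if each cut is drawn in the strip of its zero, the global monodromy group is generated by the transformations (\ref{Burau}) for which $r_k$ and $r_{k+1}$ lie in the same strip.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_image} the zeros never leave the strips. Hence $\cG$ is contained in the product, and the number of zeros in each strip is constant on $\cR$. When $H_N\to+\infty$ with the other Hamiltonians fixed, $n$ zeros tend to the $\epsilon_j$, and the real part of the last one tends to $0$; see (\ref{large}) below. So this number is $N_i$.

In Appendix \ref{app_twists} we prove that $\cG$ is the whole product as soon as it permutes the zeros of each strip transitively. We now establish transitivity. Call the orbits of $\cG$ on the zeros \emph{colors}, so that each zero in $\HH$ of a regular value has a color.

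Colors extend to part of the boundary of $\cB$. Let $\Lambda\in\cB$, and let $r$ be either a simple zero in $\HH$ or a real zero of order exactly two. On a convex neighborhood of $\Lambda$ in $\cB$, this zero continues uniquely to a continuous function with values in $\HH\cup\RR$. Indeed a real double zero either stays real and double or splits into a conjugate pair. The regular values in the neighborhood form a connected dense set. So the pair $(\Lambda,r)$ has a well defined color, which is locally constant.

For real $x$, the set
$$
Y_x=\{\Lambda\in\cB:\ \Lambda(x)=0,\ \Lambda''(x)>0\}
$$
is convex. If it is not empty, all the pairs $(\Lambda,x)$ with $\Lambda\in Y_x$ therefore have the same color $\chi(x)$.

\emph{The color $\chi$ is defined and locally constant on $X\setminus\{\epsilon_1,\dots,\epsilon_n\}$.} For $x$ in this set put
$$
\phi_x(\lambda)=\sum_j\frac{s_j}{|x-\epsilon_j|\,(\lambda-\epsilon_j)},\qquad
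\cos\theta=\frac{2x}{\sum_js_j/|x-\epsilon_j|}\in(-1,1),
$$
\begin{equation}\label{Lambdax}
\Lambda_x(\lambda)=(\lambda-x)^2\big(4+4\cos\theta\,\phi_x(\lambda)+\phi_x(\lambda)^2\big).
\end{equation}
The double pole of $\Lambda_x$ at $\epsilon_j$ has coefficient $s_j^2$. The choice of $\theta$ cancels the term linear in $\lambda$ at infinity. Thus $\Lambda_x\in\cA$. On the real axis the second factor is at least $4\sin^2\theta>0$, so $\Lambda_x\in Y_x$. As $\Lambda_x$ is continuous in $x$, the claim follows. It also shows that every strip contains a zero, since regular values near $\Lambda_x$ have a zero near $x$.

\emph{The color is the same on both sides of $\epsilon_j$.} Let $x=\epsilon_j\pm\delta$. As $\delta\to0$, the function $\delta^2\Lambda_x$ tends to the constant $s_j^2$, uniformly on a fixed small circle around $\epsilon_j$. For small $\delta$, every $\Lambda$ on the segment from $\Lambda_{\epsilon_j-\delta}$ to $\Lambda_{\epsilon_j+\delta}$ thus has as many zeros as poles inside the circle, namely two. This segment lies in $\cB$, and it carries the zero $\epsilon_j-\delta$ continuously to the zero $\epsilon_j+\delta$. Hence $\chi$ takes a single value $\chi_i$ on each $X_i$.

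\emph{There are no other colors.} Consider the value $a^2$ of the ground state, and number its roots so that $E_1<\epsilon_1<E_2<\dots<\epsilon_n<E_N$. Every color is one of the $\chi(E_k)$, since the zeros of a nearby regular value are close to the $E_k$. The roots satisfy
$$
2E_k=\sum_j\frac{s_j}{E_k-\epsilon_j}.
$$
For $1<k<N$ the sum has terms of both signs, so $E_k\in X$. For $k=N$ we have $E_N>0$, and the points $x$ slightly below $E_N$ lie in $X$, because $a(x)<0$. When $x$ increases to $E_N$, $\cos\theta$ tends to $1$, and $\Lambda_x$ tends to the square of $(\lambda-E_N)(2+\phi_{E_N})$. This function is $2\lambda+O(1/\lambda)$ at infinity and has residue $-s_j$ at $\epsilon_j$, so it equals $a$. Hence $\chi(E_N)$ is one of the $\chi_i$. The root $E_1$ is treated in the same way, with $\cos\theta\to-1$.

There are thus at most $p$ colors. The $p$ strips are invariant and each contains a zero, so each strip carries exactly one color.
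\end{proof}

The combination $\sum_km_kI_k$ is fixed by (\ref{Burau}) exactly when $m_k=m_{k+1}$. So the model has exactly $p$ independent single valued actions on $\cR$. It has global action variables on $\cR$ if and only if no two terms of the list $0,\epsilon_1,\dots,\epsilon_n$ lie in the same component of $X$. At the other extreme, $\cG=\Br_N$ if and only if $X$ is connected. This is the case, for example, when $\epsilon_j^2<2s_j$ for all $j$, since $X$ then contains each segment from $0$ to $\epsilon_j$.

For one spin, $X$ is connected exactly when $\epsilon_1^2<2s_1$, which is the condition for a focus-focus point. The system of \cite{EGMS} has $s_1=s_2=1$ and $\epsilon_2=-\epsilon_1=1/4$. Here $\cG=\Br_3$, which fixes $I_1+I_2+I_3$ and acts through $SL(2,\mathbb Z)$ on $I_1+I_2$ and $I_2+I_3$, in agreement with the matrices found there. Near an equilibrium point, (\ref{mainJ}) gives back the local monodromy $J_j\to J_j+L_j$ of \cite{BD15}.

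\section{Appendix: The discriminant}\label{app_disc}

Let $\Sigma'\subset\Sigma$ be the set where $\Lambda$ has at most $N-2$ distinct zeros in $\HH$. At a point of $\Sigma\setminus\Sigma'$, one zero in $\HH$ is double and the others are simple. Call \emph{slice} a plane in $\cA$ on which $H_2,\dots,H_n$ are constant. Its directions are spanned by $1$ and $1/(\lambda-\epsilon_1)$. For each $\lambda\in\HH$, these two numbers are linearly independent over $\RR$.

\begin{lemma}\label{lem_disc}
The sets $\Sigma$ and $\Sigma'$ have codimension at least $2$ and $3$ respectively. Each slice meets $\Sigma$ in a finite set.
\end{lemma}

\begin{proof}
These sets are semialgebraic. They are therefore finite unions of manifolds along which the multiplicities of the zeros are constant and the zeros are smooth functions. Suppose that on such a manifold there are $N-d$ distinct zeros in $\HH$. Differentiating the factorization of $Q$ shows that a tangent vector $T/\Pi$ vanishes to order at least $q-1$ at each zero of order $q$. So $T$ is divisible by a fixed real polynomial of degree $2d$, and the dimension is at most $\max(N-2d,0)$. On $\Sigma$ we have $d\geq1$ and $N\geq2$. On $\Sigma'$ we have $d\geq2$, which forces $N\geq3$. This gives the two bounds.

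A nonzero direction of a slice does not vanish at any point of $\HH$. The same argument therefore shows that the intersection of $\Sigma$ with a slice has dimension zero.
\end{proof}

\section{Appendix: Leading terms of the actions}\label{app_linear}

We prove the estimate used in Theorem \ref{thm_series}. Let $c$ tend to $0$ along a ray of regular values, so that every $|c_k|$ is of exact order $t$. Cut the path in (\ref{defJ}) at the points $z$ and $\bar z$ of $\beta_j$ which lie at distance $\rho=t^{2/5}$ from $E_j$ and $\bar E_j$. The quantities $\rho^3$, $t\rho$ and $t^2/\rho^2$ are all $O(t^{6/5})$.

Between $\bar z$ and $z$ we have $y=a+\sum_lc_l/(\lambda-E_l)+O(t^2/|\xi|^3)$, where $|\xi|$ is the distance to the nearer endpoint of $\beta_j$. Up to $O(t^{6/5})$, this gives
\begin{align*}
\int_{\bar z}^zy\,d\lambda={}&\int_{\beta_j}a\,d\lambda+W_j(z)-W_{\bar j}(\bar z)
+c_j\log\frac{z-E_j}{\bar E_j-E_j}-c_{\bar j}\log\frac{\bar z-\bar E_j}{E_j-\bar E_j}\\
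&+\sum_{l\neq j,\bar j}c_l\log\frac{E_j-E_l}{\bar E_j-E_l}.
\end{align*}
Between $r$ and $z$ we use (\ref{Weier}), in which $u=a'(E_j)+O(\rho)$, $\nu=E_j+O(t)$ and $\xi_0^2=-2c_j/a'(E_j)+O(t^2)$. With the same accuracy,
\begin{align*}
\int_r^zy\,d\lambda&=a'(E_j)\int_{\xi_0}^{z-\nu}\sqrt{\xi^2-\xi_0^2}\,d\xi\\
&=W_j(z)+c_j\log(z-E_j)-\frac{c_j}2\Big(\log\frac{-c_j}{2a'(E_j)}-1\Big).
\end{align*}
The determination of the last logarithm depends on the choice of $r$ and of the path. The integral from $\bar r$ to $\bar z$ is the complex conjugate. When the three pieces are combined, $z$ drops out:
\begin{align*}
\pi iJ_j={}&\int_{\beta_j}a\,d\lambda+i\Im\Big(c_j\log\frac{-c_j}{2a'(E_j)(E_j-\bar E_j)^2}-c_j\Big)\\
&+\sum_{l\neq j,\bar j}c_l\log\frac{E_j-E_l}{\bar E_j-E_l}+O(t^{6/5}).
\end{align*}
The argument of the first logarithm is the complex conjugate of $v_j/\varrho_j$. After multiplication by $-2i$, the corresponding term is $-\Re(v_j\log(v_j/\varrho_j)-v_j)$. The terms of (\ref{mainS}) with $d\geq3$ are $O(t^2)$. So (\ref{mainJ}) holds up to $O(t^{6/5})$.

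\section{Appendix: Half twists}\label{app_twists}

Put $t=4H_N$ and $h=(H_1,\dots,H_n)$. As $t\to+\infty$, locally uniformly in $h$, the function $\Lambda$ is positive on $\RR$ and its zeros in $\HH$ are
\begin{equation}\label{large}
z_0=\tfrac i2\sqrt t+O(1/t),\qquad z_j=\epsilon_j+\frac{is_j}{\sqrt t}+O(1/t),\quad 1\leq j\leq n .
\end{equation}
There is thus a continuous function $t_0(h)$ such that $\cR_\infty=\{t>t_0(h)\}$ lies in $\cR$. This set is contractible and serves as our base point.

Let $\Lambda\in\cR_\infty$, and increase $t$ to infinity. The zeros trace $N$ arcs, which we call \emph{tails}, running to the boundary points $\infty,\epsilon_1,\dots,\epsilon_n$ of $\HH$. The tails are simple and disjoint, since a given point is a zero for at most one value of $t$. Their complement in $\HH$ is simply connected. Up to isotopy there is therefore a unique arc from $z_j$ to $z_k$ in this complement. Let $\sigma_{jk}$ be the half twist along it. The $\sigma_{jk}$ are the band generators of Birman, Ko and Lee \cite{BKL}, and they vary continuously with the point of $\cR_\infty$.

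\begin{lemma}\label{lem_twists}
The group $\cG$ is generated by some of the $\sigma_{jk}$. It contains $\sigma_{jk}$ whenever $z_j$ and $z_k$ lie in the same orbit of $\cG$.
\end{lemma}

\begin{proof}
We first reduce to loops contained in a slice, by an argument of Zariski-van Kampen type. By Lemma \ref{lem_disc}, a slice meets $\cR$ in a convex domain with finitely many points removed. It meets $\cR_\infty$ in a nonempty connected set. So each point of a given loop in $\cR$ can be joined to $\cR_\infty$ by a path in $\cR$ which stays in its slice. Small translates of this path serve for the nearby points of the loop. Divide the loop into finitely many pieces on which such translates are available, and slide each piece along them into $\cR_\infty$. At each junction there remains a path in a single slice with both ends in $\cR_\infty$, and we close it there.

The slices which meet $\Sigma'$ form a subset of positive codimension in the space of slices, by Lemma \ref{lem_disc}. After small translations, we conclude that $\cG$ is generated by loops lying in slices disjoint from $\Sigma'$.

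Fix such a slice and a base point $\Lambda$ in its intersection with $\cR_\infty$. The fundamental group of the regular part of the slice is generated by loops which follow a simple arc $\alpha$ from $\Lambda$ to a point of $\Sigma$, turn once around that point, and come back. We may choose $\alpha$ so that it meets the ray $\Lambda+\RR_+$ only at $\Lambda$.

Now each $\lambda\in\HH$ is a zero of \emph{exactly one} element of the slice, because $1$ and $1/(\lambda-\epsilon_1)$ form a real basis of $\mathbb C$. Along $\alpha$ the zeros therefore trace simple arcs which do not return to the tails. These arcs are disjoint, except that two of them, starting at $z_j$ and $z_k$ say, end at the same double zero $E$. Their union is an arc from $z_j$ to $z_k$ in the complement of the tails.

Near the end of $\alpha$, the squared difference of these two zeros is a local complex coordinate on the slice, since its differential is a nonzero multiple of $\delta\Lambda(E)$. So the small circle exchanges them by a half turn. The whole motion takes place in thin disjoint discs around the arcs just described. One of these discs contains two zeros and the others contain one each. The braid of the loop is thus $\sigma_{jk}^{\pm1}$, which proves the first assertion.

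For distinct $j,k,l$, the twist $\sigma_{jl}$ is the conjugate of $\sigma_{kl}$ by $\sigma_{jk}^{\pm1}$. Hence the relation ``$j=k$ or $\sigma_{jk}\in\cG$'' is an equivalence relation. By the first assertion its classes are the orbits of $\cG$.
\end{proof}

Each tail stays in its strip, by Lemma \ref{lem_image}. If $z_j$ and $z_k$ lie in the same strip, the arc defining $\sigma_{jk}$ can therefore be drawn in that strip. These half twists generate the braid group of the strip, since those with consecutive tails are its standard generators. So if $\cG$ is transitive on the zeros of each strip, it contains $\Br_{N_1}\times\dots\times\Br_{N_p}$. This completes the proof of Theorem \ref{thm_monodromy}.

\section{Appendix: Maximally degenerate spectral curves}

The authors of \cite{EGMS} conjecture that, for every number of equal spins, the parameters can be chosen so that $Q$ has two conjugate roots of multiplicity $N$, and that the moment map then has a singularity of type $A_n$. We prove the first statement. We do not study the local model of the singularity.

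\begin{proposition}
Let $n\geq1$ and $s_1=\dots=s_n=s>0$. There exist $\epsilon_1<\dots<\epsilon_n$ and $E\in\HH$ such that $4(\lambda-E)^N(\lambda-\bar E)^N/\Pi^2$ is a value of the moment map.
\end{proposition}

\begin{proof}
The Hobby-Rice theorem \cite{HR} states that, given $n$ integrable real functions on an interval, there is a function with values $\pm1$ and at most $n$ sign changes which is orthogonal to all of them. By a change of variable it applies to $\RR$. Take the function $(1+x^2)^{-1}$ and the derivatives of $x^q(1+x^2)^{-N/2}$ for $0\leq q\leq n-2$. The first function forces at least one sign change. The others show that the sign changes $x_1<\dots<x_{n'}$, with $1\leq n'\leq n$, satisfy
$$
\sum_j(-1)^jx_j^q\,(1+x_j^2)^{-N/2}=0,\qquad 0\leq q\leq n-2 .
$$
This Vandermonde system forces $n'=n$, and gives $(1+x_j^2)^{N/2}=\kappa\prod_{l\neq j}|x_j-x_l|$ for a constant $\kappa>0$.

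Put $\alpha=\sqrt{s/2\kappa}$, $\sigma=\sum_jx_j$, $\epsilon_j=\alpha(x_j+\sigma)$ and $E=\alpha(i+\sigma)$. Then $2|\epsilon_j-E|^N=s\,|\Pi'(\epsilon_j)|$ and $\sum_j\epsilon_j=N\Re E$. These relations say that the function in the statement belongs to $\cA$. It is positive on $\RR$, so it is a value of the moment map by Lemma \ref{lem_image}.
\end{proof}

For these parameters all the zeros lie in one strip, and Theorem \ref{thm_monodromy} gives $\cG=\Br_N$.

\end{document}
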